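\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{xspace}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\def\eps{\epsilon}
\def\indic{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle#1, #2\right\rangle}
\newcommand{\sparsestcut}{\textsc{Sparsest Cut}\xspace}
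\newcommand{\uniformSparsestcut}{\textsc{Uniform Sparsest Cut}\xspace}

\title{Sparsest Cut under the Guruswami-Sinop Condition:\\ Polynomial Loss or Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the generalized eigenvalues of the cost and demand Laplacians satisfy $\lambda_{r+1} \geq \Phi^{*}/(1-\delta)$, non-uniform \sparsestcut has an $O(1/\delta)$ approximation in time exponential in $r$ (Guruswami and Sinop \cite{GS13}), and an $O(r/\delta^{2})$ approximation in polynomial time (Deshpande and Venkat \cite{DV14}). We show that no algorithm avoids both losses. Under the Exponential Time Hypothesis, for $\delta = 1/50$ and every sufficiently small $\beta>0$, an $r^{\beta}$ approximation cannot be found in time $2^{r^{1-K\beta}}\poly(n)$, where $K$ is an absolute constant. This is optimal up to the value of $K$: we give a randomized $O(r^{\beta}/\delta)$ approximation that runs in time $2^{O(r^{1-2\beta})}\poly(n,1/\delta)$. For every fixed $\delta \in (0,1)$, it follows from our results that the best ratio achievable in polynomial time is $r^{\Theta(1)}$, with exponent at most $1/4$.
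\end{abstract}

\section{Introduction}
Many graph partitioning problems become easier when the Laplacian has few small eigenvalues. A good cut is then correlated with a known subspace of small dimension $r$, and one can search that subspace, directly or through $O(r)$ levels of the Lasserre hierarchy. The search takes time exponential in $r$. This paper determines how much of that cost is necessary for \sparsestcut.

An instance of non-uniform \sparsestcut consists of a set $V$ of $n$ vertices, with \emph{costs} $c_{uv} \geq 0$ and \emph{demands} $d_{uv} \geq 0$ on the pairs of vertices. These form two weighted graphs $C$ and $D$. The sparsity of $S \subseteq V$ is
\[
\Phi(S) = \frac{\sum_{u<v} c_{uv} \abs{\indic_{S}(u) - \indic_{S}(v)}}{\sum_{u<v} d_{uv} \abs{\indic_{S}(u) - \indic_{S}(v)}},
\]
and $\Phi^{*}$ is the least sparsity of a cut that separates some demand. Let $\lambda_{1} \leq \lambda_{2} \leq \dotsb$ be the generalized eigenvalues of the two Laplacians (see Section \ref{sec:prelim}). We study instances that satisfy the \emph{Guruswami-Sinop condition}
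\begin{equation} \label{eq:GS}
\lambda_{r+1} \geq \frac{\Phi^{*}}{1-\delta}.
\end{equation}
For fixed $\delta$, Guruswami and Sinop \cite{GS13} find a constant factor approximation on such instances in time $2^{O(r)}\poly(n)$. Deshpande and Venkat \cite{DV14} asked for a similar guarantee without the higher Lasserre levels, and obtained the ratio $O(r)$ in polynomial time. Later work \cite{DHV16,RV17} improved the guarantee, but the ratio remained a power of $r$. It was open whether a better rounding, a stronger relaxation, or any other polynomial time method could make it constant or polylogarithmic in $r$. We show that the answer is no, assuming the Exponential Time Hypothesis (ETH).

\subsection{Our Results}
The algorithms considered below receive $r$ with the instance, and need only work when \eqref{eq:GS} holds. Our main result is proved in Section \ref{sec:main}.

\begin{theorem} \label{thm:main} [Main Theorem]
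Assume ETH.
\begin{enumerate}
\item There are absolute constants $K, \beta_{0} > 0$ such that for every $\beta \in (0,\beta_{0}]$, no algorithm running in time
\[
2^{r^{1-K\beta}}\, \poly(n)
\]
finds a cut of sparsity at most $r^{\beta}\, \Phi^{*}$ on all instances that satisfy \eqref{eq:GS} with $\delta = 1/50$.
\item For every $\delta \in (0,1)$ there is $\beta>0$ such that no algorithm running in time $2^{r^{\beta}}\poly(n)$ finds a cut of sparsity at most $r^{\beta}\,\Phi^{*}$ on all instances that satisfy \eqref{eq:GS}.
\end{enumerate}
The same holds for randomized algorithms under the randomized form of ETH.
\end{theorem}

The proof gives the same bounds for any constant multiple of $r^{\beta}$. Thus the running time of Guruswami and Sinop cannot be lowered to $2^{r^{0.99}}\poly(n)$, even if the ratio may grow to a small power of $r$. The following upper bound, proved in Section \ref{sec:alg}, shows that the trade-off in part 1 has the right form.

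\begin{theorem} \label{thm:alg}
For every $1 \leq t \leq r$, Algorithm \ref{alg:tilt} runs in time $2^{O(t)}\poly(n,1/\delta)$. On instances that satisfy \eqref{eq:GS}, with high probability it outputs a cut $S$ with
\[
\Phi(S) \leq \frac{60}{\delta}\sqrt{\frac{r}{t}}\; \Phi^{*}.
\]
\end{theorem}

Taking $t = r^{1-2\beta}$, we see that the time needed for the ratio $O(r^{\beta})$ is $2^{r^{1-\Theta(\beta)}}\poly(n)$. For polynomial time we get the following.

\begin{coro} \label{cor:poly}
Fix $\delta \in (0,1)$. On instances that satisfy \eqref{eq:GS}, the ratio $O(r^{1/4})$ is achievable in randomized polynomial time. Under randomized ETH, the ratio $r^{\beta}$ is not, for some $\beta = \beta(\delta)>0$.
\end{coro}

The lower bound uses general demands, and we do not prove it for \uniformSparsestcut. We have not tried to optimize $K$ or $\beta_{0}$.

\section{Previous and Related Work}
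Leighton and Rao \cite{LR99} gave an $O(\log n)$ approximation for \uniformSparsestcut, which was extended to general demands through embeddings into $\ell_{1}$ \cite{LLR95}. The semidefinite program with $\ell_{2}^{2}$ triangle inequalities gives $O(\sqrt{\log n})$. This is due to Arora, Rao and Vazirani \cite{ARV09} for uniform demands, and to Chang, Naor and Ren \cite{CNR25} for general demands. Manurangsi and Trevisan \cite{MT18} study trade-offs between the ratio and running times exponential in $n$.

Spectral conditions were exploited by subspace enumeration \cite{ABS10}, and then by Lasserre rounding. The benchmark for this paper is the following.

\begin{theorem}[Guruswami-Sinop \cite{GS13}]
For $\eps,\delta \in (0,1)$, on instances that satisfy \eqref{eq:GS}, a cut of sparsity at most $(1+\eps)\Phi^{*}/\delta$ can be found in time $2^{O(r/(\delta\eps))}\poly(n)$.
\end{theorem}

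Using only the triangle inequalities, Deshpande and Venkat \cite{DV14} obtained the ratio $O(r/\delta^{2})$, and Deshpande, Harsha and Venkat \cite{DHV16} obtained $O(r/\delta)$. For uniform demands and fixed $\delta$, Rabani and Venkat \cite{RV17} obtained $O(\sqrt{r})$. Also for uniform demands, Oveis Gharan and Trevisan \cite{OT13} reach $O(\sqrt{\log r})$ when the eigenvalue exceeds the optimum by a polylogarithmic factor in $r$. Part 2 of Theorem \ref{thm:main} shows that, for general demands, no constant factor is enough for such a guarantee.

On the hardness side, constant factor approximation of \sparsestcut was ruled out under the Unique Games Conjecture in \cite{CKKRS06,KV15}. A recent OpenAI preprint \cite{OAI-hard} proves NP-hardness for every constant factor, even with uniform demands. Results of this kind do not control the spectrum. One can apply them with $r=n$, but then the $O(\sqrt{\log n})$ algorithm limits them to factors polylogarithmic in $r$. In fact, an instance on which the ratio $r^{\beta}$ is hard must have $r \leq (\log n)^{O(1/\beta)}$, and so it is handled by \cite{GS13} in quasi-polynomial time. This is why we work with ETH rather than $\mathrm{P} \neq \mathrm{NP}$.

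Our reduction borrows several ideas. Its main gadget adapts the \emph{charts} in OpenAI's integrality gap construction \cite{OAI-gap}. There a parameter space is cut into cells by hyperplanes, and the smoothed gradient of a function on the cells is written as a combination of the normals. In our charts the normals encode locally consistent assignments. Thresholds of real-valued scores, with all errors measured relative to the separated demand, are also used in \cite{OAI-hard}. We use no theorem from these two preprints. Grouping a game into large blocks is in the spirit of birthday repetition \cite{AIM14}, and passing a curve through many queries is standard in PCPs \cite{ALMSS98}. Our algorithm combines the random sampling used to approximate radii of convex bodies \cite{BGKKLS01} with the cut improvement step of Andersen and Lang \cite{AL08}. For uniform demands, the combination of that step with subspace enumeration is described in \cite{GS13}.

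\section{Notation and Preliminaries} \label{sec:prelim}

\paragraph*{Cuts and Laplacians}
For $F: V \to \R$ write $C(F) = \sum_{u<v} c_{uv}\abs{F(u)-F(v)}$, and define $D(F)$ likewise. The Laplacians satisfy $F^{\top}L_{C}F = \sum_{u<v} c_{uv}(F(u)-F(v))^{2}$, and likewise for $L_{D}$. If $D(F)>0$, then some level set of $F$ has sparsity at most $C(F)/D(F)$, since both quantities are integrals over the level sets. The notation $\poly(n)$ allows polynomial dependence on the bit length of the weights.

\paragraph*{Generalized Eigenvalues}
As in \cite{GS13},
\[
\lambda_{r+1} = \max_{\dim Z \leq r}\ \ \inf_{F \perp Z,\ L_{D}F \neq 0}\ \frac{F^{\top}L_{C}F}{F^{\top}L_{D}F},
\]
where an empty infimum is $+\infty$.

\paragraph*{Gaussian Space}
We write $\abs{\cdot}$ for the Euclidean norm, and $\norm{\cdot}$ for the $L_{2}$ norm of a scalar or vector-valued function on a probability space. For $\alpha>1$ and $\rho_{\alpha} = \sqrt{1-\alpha^{-2}}$, let $Pf(\theta) = \E_{g} f(\rho_{\alpha}\theta + g/\alpha)$, where $g$ is a standard Gaussian vector. Then $\nabla Pf(\theta) = \alpha\rho_{\alpha}\, \E_{g}[g\, f(\rho_{\alpha}\theta + g/\alpha)]$, so Bessel's inequality gives
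\begin{equation} \label{eq:bessel}
\abs{\nabla Pf}^{2} \leq \alpha^{2} P(f^{2}) \qquad \text{and} \qquad \norm{\nabla Pf} \leq \alpha\norm{f}.
\end{equation}
We also use the Hermite expansion and the Gaussian Poincar\'e inequality $\mathrm{Var}(f) \leq \norm{\nabla f}^{2}$; see \cite{OD14}.

\paragraph*{Games and ETH}
ETH implies that satisfiability of 3CNF formulas with $N$ clauses cannot be decided in time $2^{o(N)}$ \cite{IPZ01}. A \emph{game} has question sets $Q_{1},Q_{2}$, an alphabet $\Sigma = \{0,1\}^{\ell}$, and a distribution $\pi$ on edges. Each edge $e$ has one endpoint in each question set, and a set $\Acc_{e} \subseteq \Sigma \times \Sigma$ of accepted pairs of labels. The \emph{value} is the largest probability that a labeling of the questions is accepted on $e \sim \pi$. Randomized labelings do no better.

\begin{theorem}[Moshkovitz-Raz \cite{MR10}] \label{thm:MR}
For every $\eps = \eps(N)>0$, a 3CNF formula with $N$ clauses can be transformed into a game with $N^{1+o(1)}\poly(1/\eps)$ equally likely edges and $\ell \leq \poly(1/\eps)$, in time polynomial in the number of edges and $2^{\ell}$. The value is $1$ if the formula is satisfiable, and at most $\eps$ otherwise.
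\end{theorem}

\paragraph*{Parameters}
Fix a rational $\gamma \in (0,\gamma_{0}]$, let $N$ be large, and put
\[
\alpha = \lceil N^{\gamma} \rceil, \qquad k = \alpha^{40}, \qquad \eps = \alpha^{-54}, \qquad \zeta = \alpha^{-18}/2.
\]
All exponents hidden in $\alpha^{O(1)}$ are absolute constants, and factors $N^{o(1)}$ are absorbed in $\alpha$. The absolute constant $\gamma_{0}$ is small enough that each of the finitely many expressions $\alpha^{O(1)}$ below is at most $N^{0.01}$.

Apply Theorem \ref{thm:MR} with this $\eps$. Replace each question by $j$ times as many copies as its degree, with the same $j$ for all questions. A random edge now chooses an old edge and independent random copies of its endpoints. This preserves the value and makes both endpoints uniformly distributed. For a suitable $j$ we have
\[
N \leq N_{1} := \abs{Q_{1}} = \abs{Q_{2}} \leq N\alpha^{O(1)}, \qquad \ell \leq \alpha^{O(1)}.
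\]

\section{Low rank vs. small size} \label{sec:tests}
We begin with the idea of the reduction. Encode a labeling of the game as a vector $x \in \{\pm1\}^{r}$, and let the vertices be rounded Gaussian vectors $\theta \in \R^{r}$. The cut $\{\inner{x}{\theta} > 0\}$ has constant correlation with the $r$-dimensional space of linear functions, as \eqref{eq:GS} requires. But the graph has more than $2^{r}$ vertices, so the reduction is useless.

We therefore split $x$ into $M$ blocks, and let each vertex carry Gaussian coordinates for only $k \ll M$ random blocks. The graph becomes small enough. The price is that a cut may use different labelings at vertices with different blocks, and any $k$ blocks on their own may be easy to satisfy. Two families of edges rule this out. The first resamples one of the $k$ blocks. This changes the intended linear function by only $O(1/\sqrt{k})$, so these edges can have weight $\sqrt{k}$, and they force the behavior of a cut on one block to be nearly independent of any other single block. The second forces the gradient of the cut to be a combination of labelings that are consistent across all $k$ blocks. Together they yield a strategy for the game.

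The second family must be local, since its size is exponential in the product of its dimension and the logarithm of its number of labelings. It must also use only the coordinates that the blocks already have, since new coordinates would raise the rank. This section builds such a test.

\subsection{Blocks}
Let $M$ be a prime in $[N^{0.4},2N^{0.4}]$.

\begin{prop} \label{prop:blocks}
In polynomial time we can partition each of $Q_{1}$ and $Q_{2}$ into parts indexed by $[M]$, each of size at most $\lceil N_{1}/M \rceil$, with the following property. Let $\pi(a,a')$ be the probability that a random edge joins part $a$ of $Q_{1}$ to part $a'$ of $Q_{2}$. Call $(a,a')$ \emph{good} if $\pi(a,a') \geq 1/(2M^{2})$. Then all but an $\alpha^{-18}$ fraction of the pairs are good.
\end{prop}
\begin{proof}
Arrange each question set in rows of length $M$, shift each row cyclically, and take the columns as parts. Draw the shifts from a pairwise independent family of polynomial size, independently for the two sides. For fixed $(a,a')$, the variable $M^{2}\pi(a,a')$ has mean $1$. Two edges without a common endpoint both land in $(a,a')$ with probability at most $M^{-4}$, and any two edges do so with probability at most $M^{-2}$. Two independent random edges share an endpoint with probability at most $2/N_{1}$. So the variance is at most $2M^{2}/N_{1}$. By Chebyshev's inequality, the expected fraction of pairs that are not good is at most $8M^{2}/N_{1} \leq 32N^{-0.2} \leq \alpha^{-18}$. Try all seeds.
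\end{proof}

\emph{Block} $a$ is the union of the two parts with index $a$. Let $h$ be the least integer with $h^{2} \geq 2\lceil N_{1}/M\rceil$, and let $\F$ be the smallest field of characteristic two with $\abs{\F} \geq 8hk/\zeta$. Fix $\F_{0} \subseteq \F$ of size $h$, and give the questions of each block distinct positions $\pos(\cdot) \in \F_{0}^{2}$. Regard $\Sigma$ as a subset of $\F^{\ell}$. Fix a code
\[
\Enc: \F^{\ell} \to \{\pm1\}^{m}, \qquad \abs{\inner{\Enc(z)}{\Enc(z')}} \leq \zeta m/2 \quad \text{for $z \neq z'$}.
\]
By Hoeffding's inequality, a greedy search finds one with $m = O(\ell\log\abs{\F}/\zeta^{2}) = \alpha^{O(1)}$ in time $2^{O(m)}$. Put $q = \abs{\F}^{2}m$ and $d = kq$. Then
\begin{equation} \label{eq:sizes}
\abs{\F} \leq N^{0.3}\alpha^{O(1)}, \qquad d \leq N^{0.6}\alpha^{O(1)}, \qquad Md \leq N\alpha^{O(1)}.
\end{equation}
We index $\R^{q}$ by $\F^{2}\times[m]$, and $\R^{d}$ by $[k]\times\F^{2}\times[m]$.

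Our probability space is $\Omega = [M]^{k}\times\R^{d}$, with the product of the uniform and standard Gaussian measures. An element $\omega = (a,\theta)$ consists of $k$ independent \emph{pieces} $\omega_{i} = (a_{i},\theta_{i}) \in [M]\times\R^{q}$.

\subsection{Curves}
Fix distinct $s_{0},\dotsc,s_{k} \in \F$, and let $I = \F\setminus\{s_{0},\dotsc,s_{k}\}$. Note that $\abs{I} \geq \abs{\F}/2 \geq 4hk/\zeta$. Given $a \in [M]^{k}$, a random \emph{test} $T$ consists of $a$ and the following independent choices, which define curves $\Gamma_{1},\dotsc,\Gamma_{k}: \F\to\F^{2}$ of degree at most $k$.
\begin{enumerate}
\item For each $i<j$ with $(a_{i},a_{j})$ good, draw $e_{ij} \sim \pi$ conditioned on having its first endpoint in block $a_{i}$ and its second in block $a_{j}$. Let $\Gamma_{i}(s_{j})$ and $\Gamma_{j}(s_{i})$ be the positions of these endpoints. If the pair is not good, set both values to $(0,0)$. We call these choices the \emph{contacts}.
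\item For each $i$, choose $\Gamma_{i}(s_{0})$ and $\Gamma_{i}(s_{i})$ uniformly in $\F^{2}$.
\end{enumerate}
Given $a$ and the contacts, the curves are independent, and the points $\Gamma_{i}(s)$, $s \in I$, are uniform and pairwise independent. The test is always drawn independently of $\theta$.

For $u \in \R^{q}$, define its sample along the $i$-th curve by
\[
R_{i}u = \frac{\abs{\F}}{\sqrt{\abs{I}}}\,\bigl(u(\Gamma_{i}(s),l)\bigr)_{s\in I,\, l\in[m]}.
\]
For $w = (w_{1},\dotsc,w_{k}) \in \R^{d}$, let $Rw = (R_{1}w_{1},\dotsc,R_{k}w_{k})$. We have
\begin{equation} \label{eq:sample}
\E\bigl[\abs{R_{i}u}^{2} \bigm| a, \text{contacts}\bigr] = \abs{u}^{2}, \qquad \text{and always} \quad \abs{Rw}^{2} \leq d\abs{w}^{2}.
\end{equation}

A \emph{curve label} is a polynomial map $p:\F\to\F^{\ell}$ of degree at most $2hk$. Its codeword is the unit vector
\[
\chi(p) = \frac{1}{\sqrt{\abs{I}m}}\,\bigl(\Enc(p(s))_{l}\bigr)_{s\in I,\,l\in[m]}.
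\]
Distinct curve labels agree at no more than $2hk \leq \zeta\abs{I}/2$ points, so $\abs{\inner{\chi(p)}{\chi(p')}} \leq \zeta$. For $i<j$, call $(p,p')$ \emph{$ij$-compatible} if $(a_{i},a_{j})$ is not good or $(p(s_{j}),p'(s_{i})) \in \Acc_{e_{ij}}$. For $u,v \in \R^{q}$, let
\[
\mu_{ij}(u,v) = \max_{(p,p')\ ij\text{-compatible}}\ \abs{\inner{\chi(p)}{R_{i}u}}\cdot\abs{\inner{\chi(p')}{R_{j}v}}.
\]
Empty maxima are zero. This quantity is subadditive in each argument, and is at most $\abs{R_{i}u}\abs{R_{j}v}$. The next proposition is the only place where we use the soundness of the game.

\begin{prop} \label{prop:decode}
Suppose the game has value at most $\eps$. Let $i<j$, and let $u,v:\Omega\to\R^{q}$ be square integrable, where $u$ does not depend on $\omega_{j}$ and $v$ does not depend on $\omega_{i}$. Then
\[
\E_{\omega,T}\ \mu_{ij}(u(\omega),v(\omega)) \leq 4\alpha^{-9}\norm{u}\norm{v}.
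\]
\end{prop}
\begin{proof}
By Cauchy-Schwarz, it is enough to prove this with all pieces other than $i$ and $j$ fixed. Then $u = u(\omega_{i})$ and $v = v(\omega_{j})$.

Let $\kappa = \alpha^{-9}$, so that $\zeta = \kappa^{2}/2$. For a vector $z$, let $\mathcal{L}(z)$ be the list of curve labels with $\abs{\inner{\chi(p)}{z}} > \kappa\abs{z}$. If it has $L$ elements, then summing their codewords with suitable signs gives $L\kappa \leq \sqrt{L+L^{2}\zeta}$. Hence $L \leq 2\alpha^{18}$. Let $\mathcal{B}$ be the event that $\mathcal{L}(R_{i}u)\times\mathcal{L}(R_{j}v)$ contains an $ij$-compatible pair. Then
\[
\mu_{ij}(u,v) \leq \abs{R_{i}u}\abs{R_{j}v}\,(\kappa+\indic_{\mathcal{B}}).
\]
The two curves are independent given $\omega$ and the contacts, and $\omega_{i},\omega_{j}$ are independent. So \eqref{eq:sample} gives $\E[\abs{R_{i}u}^{2}\abs{R_{j}v}^{2}] = \norm{u}^{2}\norm{v}^{2}$, and therefore
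\[
\E\,\mu_{ij}(u,v) \leq \bigl(\kappa+\sqrt{\Pr[\mathcal{B}]}\bigr)\norm{u}\norm{v}.
\]

To bound $\Pr[\mathcal{B}]$, label the game randomly as follows. For a question in $Q_{1}$, let $a_{i}$ be its block and $\Gamma_{i}(s_{j})$ its position. Sample $\theta_{i}$, the contacts between $i$ and the fixed pieces, and the two free points of $\Gamma_{i}$. Pick a random $p \in \mathcal{L}(R_{i}u)$ and use the label $p(s_{j})$. Use an arbitrary label if the list is empty or $p(s_{j}) \notin \Sigma$. Label $Q_{2}$ in the same way, with independent randomness, using $j$ and $v$.

In the test, the probability that $(a_{i},a_{j})$ is good and $e_{ij}=e$ is at most $2\pi(e)$. Conditioned on this event, the two lists have the same joint distribution as the lists used at the endpoints of $e$. If they contain a compatible pair, our labeling is accepted with probability at least $(2\alpha^{18})^{-2}$. Adding the pairs that are not good,
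\[
\Pr[\mathcal{B}] \leq \alpha^{-18}+2\,(2\alpha^{18})^{2}\,\eps = 9\alpha^{-18}. \qedhere
\]
\end{proof}

Finally, we turn a test into a set of directions in $\R^{d}$. Let
\[
J_{T} = \{(i,\Gamma_{i}(s),l) : i\in[k],\ s\in I,\ l\in[m]\}
\]
be the set of coordinates it reads. A tuple $\mathbf{p} = (p_{1},\dotsc,p_{k})$ of curve labels is \emph{admissible} if $(p_{i},p_{j})$ is $ij$-compatible for all $i<j$, and $p_{i}(s) = p_{i}(s')$ whenever $s,s'\in I$ and $\Gamma_{i}(s) = \Gamma_{i}(s')$. Such a tuple defines a vector $y_{\mathbf{p}}\in\R^{d}$, which is zero outside $J_{T}$ and has
\[
y_{\mathbf{p}}(i,\Gamma_{i}(s),l) = \Enc(p_{i}(s))_{l}.
\]
Let $Y_{T}$ be the set of these vectors. With the unit vector $\chi(\mathbf{p}) = (\chi(p_{1}),\dotsc,\chi(p_{k}))/\sqrt{k}$, we have
\begin{equation} \label{eq:Ry}
R\,y_{\mathbf{p}} = \sqrt{d}\ \chi(\mathbf{p}).
\end{equation}

\section{Non-uniform sparsest cut} \label{sec:main}
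We now prove Theorem \ref{thm:main}. It follows from the reduction below, in which
\[
\Psi(\rho) = \min\Bigl\{\tfrac12-\tfrac{\rho^{2}}{\pi},\ \sqrt{(1-\rho^{2})/2}\Bigr\}.
\]

\begin{theorem} \label{thm:reduction}
There are absolute constants $\gamma_{0},K_{0}>0$ such that the following holds for all fixed rational $\gamma\in(0,\gamma_{0}]$, $\rho\in(0,1)$ and $\vartheta\in(0,1/10)$, and all large $N$. A 3CNF formula with $N$ clauses can be transformed, deterministically and in time $2^{N^{0.95}}$, into an instance of \sparsestcut with $n \leq 2^{N^{0.61}}$ vertices and these properties.
\begin{enumerate}
\item[(a)] $\lambda_{r+1} \geq (1-\rho^{3})/2$ for $r = \lfloor N^{1+K_{0}\gamma}\rfloor$, and $\lambda_{r+1} \geq (1-\rho^{L+1})/2$ for $r = N^{L}$ and every integer $L\geq2$.
\item[(b)] If the formula is satisfiable, then $\Phi^{*} \leq (\Psi(\rho)+12\vartheta)/(1-3\vartheta)$.
\item[(c)] If the formula is not satisfiable, then $\Phi^{*} \geq \vartheta^{2}N^{\gamma}/500$.
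\end{enumerate}
\end{theorem}

\subsection{The instance}
Let $\tau = d^{-7}$ and $G = \tau\mathbb{Z}\cap[-d/\tau,d/\tau]$. For $z\in\R$, let $[z]$ be the largest element of $G$ that is at most $z$, or $\min G$ if there is none. If $z$ is a centered Gaussian of variance at most $d$, then
\begin{equation} \label{eq:round}
\E\abs{z-[z]} \leq \tau+\E(\abs{z}-d/\tau)_{+} \leq 2\tau.
\end{equation}

\paragraph*{Vertices}
There are \emph{base} vertices and, for each test $T$, \emph{chart} vertices:
\[
v(a,\theta) = \bigl(a,\ ([\theta_{\iota}])_{\iota}\bigr), \qquad v_{T}(\theta) = \bigl(T,\ ([\theta_{\iota}])_{\iota\notin J_{T}},\ ([\inner{y}{\theta}])_{y\in Y_{T}}\bigr),
\]
where $\iota$ ranges over the coordinates of $\R^{d}$. We keep the tuples that are attained on a set of positive measure.

\paragraph*{Edges}
Each family of edges is given by a random pair of vertices and a total weight. A pair of distinct vertices receives that weight times the probability of being drawn. In each case $\omega = (a,\theta)$ is random in $\Omega$, and $T$ is a random test for $a$.
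\begin{itemize}
\item \emph{Demand edges}, of weight $1$, join $v(a,\theta)$ and $v(a,-\theta)$.
\item \emph{Spectral edges}, of weight $1$, join $v(\omega)$ and $v(\omega')$. Independently for each $i$, with probability $\rho$ we let $\omega'_{i} = (a_{i},\rho\theta_{i}+\sqrt{1-\rho^{2}}\,g_{i})$ for a fresh Gaussian $g_{i}$. Otherwise we draw $\omega'_{i}$ afresh.
\item \emph{Noise edges}, of weight $\alpha$, join $v(a,\theta)$ and $v(a,\rho_{\alpha}\theta+g/\alpha)$.
\item \emph{Swap edges}, of weight $\sqrt{k}$, join $v(\omega)$ and $v(\omega')$, where $\omega'$ is obtained by drawing one uniformly chosen piece afresh.
\item \emph{Glue edges}, of weight $d^{5}$, join $v(a,\theta)$ and $v_{T}(\theta)$.
\item \emph{Wall edges} are averaged over $T$ and summed over $y\in Y_{T}$ and $c\in G$. Condition $\theta$ to lie on the \emph{wall} $\inner{y}{\theta} = c$, and join the two vertices $v_{T}(\theta\pm\eta y)$ for infinitesimal $\eta>0$. The weight is $\sqrt{d}\,n_{y}(c)$, where $n_{y}$ is the density of the Gaussian variable $\inner{y}{\theta}$.
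\end{itemize}
The demand graph $D$ consists of the demand edges. The last four families are \emph{auxiliary}, and $A(F)$ denotes their total weight across a cut $F$. The cost graph $C$ is the sum of the spectral edges and $\vartheta^{2}$ times the auxiliary edges.

\paragraph*{Size and precision}
There are $2^{\alpha^{O(1)}}$ tests. By \eqref{eq:sizes}, both $\abs{J_{T}} \leq k\abs{\F}m$ and $\log\abs{Y_{T}} \leq k\ell(2hk+1)\log\abs{\F}$ are at most $N^{0.3}\alpha^{O(1)}$. The walls of $T$ cut $\R^{J_{T}}$ into at most $(\abs{Y_{T}}\abs{G}+1)^{\abs{J_{T}}}$ cells, and the rounded coordinates take at most $\abs{G}^{d}$ values. Thus $\log_{2}n \leq N^{0.6}\alpha^{O(1)}$, and $n \leq n_{0} := 2^{N^{0.61}}$. The cells can be listed in time $\poly(n_{0})$, by adding one wall at a time and using linear programming.

Each weight is a sum of $\poly(n_{0})$ products of explicit numbers and Gaussian measures of polyhedra. These polyhedra have at most $n_{0}$ facets and dimension at most $\abs{J_{T}} \leq N^{0.31}$, because the coordinates outside $J_{T}$ are independent. Riemann sums with mesh $n_{0}^{-O(1)}$ therefore give all the weights to within $n_{0}^{-4}$, in time $2^{O(N^{0.92})}$. The reduction outputs nonnegative rational weights within $n_{0}^{-3}$ of the true ones, rounding costs up and demands down. This preserves the lower bounds (a) and (c), and changes the cost and demand of each cut by at most $1/n_{0}$. We work with the true weights from now on.

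\subsection{The spectrum}
Let $\cH$ be the Markov operator on $L_{2}(\Omega)$ given by the step $\omega\mapsto\omega'$ of the spectral edges. It is a tensor product over the pieces. On one piece, an orthogonal eigenbasis consists of products of a function of $a_{i}$ and a Hermite polynomial in $\theta_{i}$. The constant function has eigenvalue $1$. Every other basis element, with Hermite degree $j\geq0$, has eigenvalue $\rho^{1+j}$. So $\cH$ has an orthogonal basis of product eigenfunctions, with eigenvalues $\rho^{o}$. Here the \emph{order} $o$ is the number of nonconstant factors plus the total Hermite degree.

Write $f_{\odd}(a,\theta) = (f(a,\theta)-f(a,-\theta))/2$. Each basis function is even or odd in $\theta$.

\begin{proof}[Proof of Theorem \ref{thm:reduction}(a)]
Let $F:V\to\R$ and $f = F\circ v$. Suppose $f$ is orthogonal to all odd basis functions of order at most $L$. Then
\[
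F^{\top}L_{C}F \geq 2\inner{f}{f-\cH f} \geq 2(1-\rho^{L+1})\norm{f_{\odd}}^{2}, \qquad F^{\top}L_{D}F = 4\norm{f_{\odd}}^{2}.
\]
It remains to count the linear conditions on $F$. The odd basis functions of order at most $2$ span the same space as the functions $\indic[a_{i}=b]\,\theta_{i}(z,l)$. There are $Md \leq N\alpha^{O(1)}$ of these. In general, a basis function of order at most $L$ is a polynomial of degree at most $L$ in the $kM+d$ variables $\indic[a_{i}=b]$ and $\theta_{\iota}$. This gives at most $(kM+d+1)^{L} \leq N^{L}$ conditions.
\end{proof}

\subsection{Satisfiable formulas}
\begin{proof}[Proof of Theorem \ref{thm:reduction}(b)]
Take a labeling that is accepted on every edge. For each block $b$, let $\Lambda_{b}:\F^{2}\to\F^{\ell}$ be a polynomial map, of degree less than $h$ in each variable, that sends the position of each question of the block to its label. Define $x_{a}\in\{\pm1\}^{d}$ and a standard Gaussian variable $\sigma$ by
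\[
x_{a}(i,z,l) = \Enc(\Lambda_{a_{i}}(z))_{l}, \qquad \sigma(a,\theta) = \inner{x_{a}}{\theta}/\sqrt{d}.
\]
For every test, the tuple $(\Lambda_{a_{i}}\circ\Gamma_{i})_{i}$ is admissible. So the vector $y^{*}$ that equals $x_{a}$ on $J_{T}$ and is zero elsewhere belongs to $Y_{T}$. We can therefore give values to the vertices by
\[
\val(v(a,\theta)) = \frac{1}{\sqrt{d}}\sum_{\iota}x_{a}(\iota)[\theta_{\iota}], \qquad
\val(v_{T}(\theta)) = \frac{1}{\sqrt{d}}\Bigl([\inner{y^{*}}{\theta}]+\sum_{\iota\notin J_{T}}x_{a}(\iota)[\theta_{\iota}]\Bigr).
\]
By \eqref{eq:round}, each of these differs from $\sigma(a,\theta)$ by at most $4\tau\sqrt{d}$ in expectation.

Let $F = \indic[\val>t]$, with $t$ uniform in $[0,\vartheta]$. A pair of vertices is separated with probability at most $1/\vartheta$ times the difference of their values. The expected change of $\sigma$ is at most $\sqrt{2}/\alpha$ on a noise edge, at most $\sqrt{2/k}$ on a swap edge, and zero on a glue edge. Including the rounding errors, these three families contribute at most $5/\vartheta$ to $\E A(F)$. A wall edge changes the value only when $y = \pm y^{*}$, and then by at most $\tau/\sqrt{d}$. Since $\sum_{c\in G}\tau\,n_{y}(c) \leq 2$, the wall edges contribute at most $4/\vartheta$. Hence $\E A(F) \leq 9/\vartheta$.

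Next, $F(v(\omega))$ differs from $\indic[\sigma(\omega)>0]$ with probability at most $4\tau\sqrt{d}/\vartheta+\vartheta/\sqrt{2\pi} \leq \vartheta$. As $\sigma$ is odd, $\E D(F) \geq 1-2\vartheta$. Likewise, the spectral edges contribute at most $\Psi'+2\vartheta$ to the expected cost, where $\Psi'$ is the probability that $\sigma(\omega)$ and $\sigma(\omega')$ have opposite signs.

We claim $\Psi' \leq \Psi(\rho)$. First, $\cH$ is positive semidefinite, and $\sigma$ is a unit eigenfunction with eigenvalue $\rho^{2}$. So
\[
1-2\Psi' = \inner{\mathrm{sgn}\,\sigma}{\cH\,\mathrm{sgn}\,\sigma} \geq \rho^{2}\inner{\mathrm{sgn}\,\sigma}{\sigma}^{2} = 2\rho^{2}/\pi.
\]
Second, condition on the blocks and on which pieces are drawn afresh. Then $\sigma(\omega),\sigma(\omega')$ are jointly Gaussian, with a correlation $\varrho$ whose mean is $\rho^{2}$. They have opposite signs with probability $\arccos(\varrho)/\pi \leq \sqrt{(1-\varrho)/2}$, and Jensen's inequality gives the other bound.

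Thus $\E C(F) \leq \Psi(\rho)+11\vartheta$ and $\E D(F) \geq 1-2\vartheta$. Allowing a further $\vartheta$ in each for the rounding of the weights proves (b).
\end{proof}

\subsection{Unsatisfiable formulas}
Suppose the game has value at most $\eps$. Fix any cut $F:V\to\{0,1\}$, and write
\[
A = A(F), \qquad f = F\circ v, \qquad f_{T} = F\circ v_{T}, \qquad w = \nabla Pf,
\]
where $P$ and $\nabla$ act on $\theta$ with $a$ fixed. By \eqref{eq:bessel}, $\abs{w} \leq \alpha$ everywhere. We will show that $D(F) \leq 500A/\alpha$. The demand $D(F)$ may be arbitrarily small, so every error term has to be proportional to $A$.

The noise edges give $\norm{f-Pf}^{2} \leq A/\alpha$. The Poincar\'e inequality, applied for each $a$, gives $\norm{(Pf)_{\odd}}^{2} \leq \norm{w}^{2}$. Therefore
\begin{equation} \label{eq:demand}
D(F) = 4\norm{f_{\odd}}^{2} \leq 8A/\alpha+8\norm{w}^{2}.
\end{equation}
To bound $\norm{w}$, we first express its samples through admissible tuples.

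\begin{prop} \label{prop:walls}
There are coefficients $b_{\mathbf{p}}$ and a vector $\Delta$, depending on $(\omega,T)$, such that
\[
Rw = \sum_{\mathbf{p}\text{ admissible}}b_{\mathbf{p}}\,\chi(\mathbf{p})+\Delta, \qquad \E\sum_{\mathbf{p}}\abs{b_{\mathbf{p}}} \leq A, \qquad \E\abs{\Delta}^{2} \leq A/\alpha.
\]
\end{prop}
\begin{proof}
Let $\Delta = R\,\nabla P(f-f_{T})$. The glue edges give $\E(f-f_{T})^{2} \leq A/d^{5}$. By \eqref{eq:sample} and \eqref{eq:bessel}, $\E\abs{\Delta}^{2} \leq d\alpha^{2}A/d^{5} \leq A/\alpha$.

Now fix $T$. The function $f_{T}$ is constant on each of finitely many polyhedra. Their faces lie on walls or on hyperplanes $\theta_{\iota}=c$ with $\iota\notin J_{T}$, and the latter do not affect derivatives in the coordinates $J_{T}$. So in these coordinates, the distributional gradient of $f_{T}$ is $\sum_{y\in Y_{T}}y\,\nu_{y}$. Here $\nu_{y}$ is the signed measure on the walls of $y$ given by the jump of $f_{T}$ times surface measure, divided by $\abs{y}$. If both $y$ and $-y$ lie in $Y_{T}$, we assign their common walls to one of them.

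Let $\mathsf{n}$ be the density of $g/\alpha$, so that $Pf_{T}(\theta) = \int f_{T}(z)\,\mathsf{n}(z-\rho_{\alpha}\theta)\,dz$. On the coordinates $J_{T}$,
\[
\nabla Pf_{T}(\theta) = \sum_{y\in Y_{T}}b'_{y}(\theta)\,y, \qquad b'_{y}(\theta) = \rho_{\alpha}\int\mathsf{n}(z-\rho_{\alpha}\theta)\,d\nu_{y}(z).
\]
The expectation of $\mathsf{n}(z-\rho_{\alpha}\theta)$ over $\theta$ is the standard Gaussian density at $z$. Hence
\[
\E_{\theta}\abs{b'_{y}} \leq \sum_{c\in G}n_{y}(c)\,\Pr\bigl[f_{T}\text{ jumps at }\theta \bigm| \inner{y}{\theta}=c\bigr].
\]
After multiplying by $\sqrt{d}$, summing over $y$ and averaging over $T$, the right side is the weight of the wall edges across $F$. Apply $R$, which reads only $J_{T}$, and use \eqref{eq:Ry}.
\end{proof}

We now split $w$ into a flat part and a spiky part. For $z\in[k]\times\F^{2}$, let $w_{z}\in\R^{m}$ be the corresponding group of coordinates. Let $\phi_{z}$ be the nearest point to $w_{z}$ in the ball of radius
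\[
\xi = \frac{\alpha^{3}}{\sqrt{k}\,\abs{\F}}
\]
about the origin, and let $\psi = w-\phi$. For $u\in\R^{d}$, define
\[
\mu(u) = \max_{\mathbf{p}\text{ admissible}}\abs{\inner{\chi(\mathbf{p})}{Ru}}, \qquad \text{and put} \quad B = \sum_{\mathbf{p}}\abs{b_{\mathbf{p}}}.
\]
For $u\in\{\phi,\psi\}$, each $u_{z}$ is a multiple of $w_{z}$ by a number in $[0,1]$. So Proposition \ref{prop:walls} gives $\abs{Ru}^{2} \leq \inner{Rw}{Ru} \leq B\mu(u)+\abs{\Delta}\abs{Ru}$, and therefore
\begin{equation} \label{eq:key}
\abs{Ru}^{2} \leq 2B\mu(u)+\abs{\Delta}^{2} \qquad \text{for $u\in\{\phi,\psi\}$}.
\end{equation}

\begin{prop} \label{prop:spiky}
$\norm{\psi}^{2} \leq 18A/\alpha$.
\end{prop}
\begin{proof}
For each $(i,s)$, the corresponding $m$ coordinates of $\chi(\mathbf{p})$ have norm $1/\sqrt{k\abs{I}}$. Thus
\[
\mu(\psi) \leq Z := \frac{\abs{\F}}{\sqrt{k}\,\abs{I}}\sum_{i\in[k],\,s\in I}\abs{\psi_{(i,\Gamma_{i}(s))}}.
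\]
Fix $\omega$ and the contacts. Since $\psi_{z}=0$ unless $\abs{w_{z}}>\xi$, we have $\sum_{z}\abs{\psi_{z}} \leq \abs{w}^{2}/\xi \leq \alpha^{2}/\xi$. Hence
\[
\E Z = \frac{1}{\sqrt{k}\,\abs{\F}}\sum_{z}\abs{\psi_{z}} \leq \frac{1}{\alpha}.
\]
Each single term contributes at most $2\alpha/\sqrt{k} \leq 1/\alpha$ to $Z$. By pairwise independence, $\E[Z\mid\Gamma_{i}(s)] \leq 2/\alpha$ for every $(i,s)$. So $Z \leq 4/\alpha$ has probability at least $1/2$ conditioned on any value of $\Gamma_{i}(s)$. Now $\abs{R\psi}^{2}$ is a sum of nonnegative terms, each depending on one point $\Gamma_{i}(s)$. With \eqref{eq:sample}, this gives
\[
\E\bigl[\abs{R\psi}^{2}\,\indic[Z\leq4/\alpha]\bigr] \geq \abs{\psi}^{2}/2.
\]
Average over $\omega$ and the contacts, and apply \eqref{eq:key}. We get $\norm{\psi}^{2}/2 \leq (8/\alpha)\,\E B+\E\abs{\Delta}^{2} \leq 9A/\alpha$.
\end{proof}

\begin{prop} \label{prop:flat}
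$\norm{\phi}^{2} \leq 8A/\alpha$.
\end{prop}
\begin{proof}
By the choice of $\xi$, we always have $\abs{R\phi}^{2} \leq \alpha^{6}$. Use this when $\mu(\phi)>1/\alpha$, and use \eqref{eq:key} otherwise. By Markov's inequality,
\begin{equation} \label{eq:flat}
\norm{\phi}^{2} = \E\abs{R\phi}^{2} \leq 3A/\alpha+\alpha^{8}\,\E\,\mu(\phi)^{2}.
\end{equation}
Write $\phi = (\phi_{1},\dotsc,\phi_{k})$ by pieces. Expanding the square,
\[
\mu(\phi)^{2} \leq \frac{1}{k}\abs{R\phi}^{2}+\frac{2}{k}\sum_{i<j}\mu_{ij}(\phi_{i},\phi_{j}).
\]
Let $\E_{j}$ denote averaging over the piece $\omega_{j}$, and for $i\neq j$ let $\eta_{ij} = \norm{\phi_{i}-\E_{j}\phi_{i}}$. By subadditivity,
\[
\mu_{ij}(\phi_{i},\phi_{j}) \leq \mu_{ij}(\E_{j}\phi_{i},\E_{i}\phi_{j})+\abs{R_{i}(\phi_{i}-\E_{j}\phi_{i})}\abs{R_{j}\phi_{j}}+\abs{R_{i}\E_{j}\phi_{i}}\abs{R_{j}(\phi_{j}-\E_{i}\phi_{j})}.
\]
Proposition \ref{prop:decode} applies to the first term, and Cauchy-Schwarz with \eqref{eq:sample} to the others. Since averaging does not increase norms,
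\[
\E\,\mu_{ij}(\phi_{i},\phi_{j}) \leq 4\alpha^{-9}\norm{\phi_{i}}\norm{\phi_{j}}+\eta_{ij}\norm{\phi_{j}}+\eta_{ji}\norm{\phi_{i}}.
\]

The swap edges control the numbers $\eta_{ij}$. The vector $\phi_{i}$ is a $1$-Lipschitz function of $w_{i}$, and a variance is half the mean squared distance between two independent copies. So $\eta_{ij} \leq \norm{w_{i}-\E_{j}w_{i}}$. For $i\neq j$, the operator $\E_{j}$ commutes with $P$ and with derivatives in $\theta_{i}$. Hence \eqref{eq:bessel} gives
\[
\sum_{i:\,i\neq j}\eta_{ij}^{2} \leq \norm{\nabla P(f-\E_{j}f)}^{2} \leq \alpha^{2}\norm{f-\E_{j}f}^{2}.
\]
The last squared norm is half the probability that $f$ changes when piece $j$ is drawn afresh. The average of this probability over $j$ is at most $A/\sqrt{k}$. So $\sum_{i\neq j}\eta_{ij}^{2} \leq \alpha^{2}\sqrt{k}\,A$, and
\begin{align*}
\E\,\mu(\phi)^{2} & \leq \Bigl(\frac{1}{k}+4\alpha^{-9}\Bigr)\norm{\phi}^{2}+\frac{2}{k}\sum_{i\neq j}\eta_{ij}\norm{\phi_{j}} \\
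& \leq 5\alpha^{-9}\norm{\phi}^{2}+2\alpha k^{-1/4}\sqrt{A}\,\norm{\phi} \qquad \text{by Cauchy-Schwarz} \\
& \leq 6\alpha^{-9}\norm{\phi}^{2}+\alpha^{-9}A \qquad \text{since $k = \alpha^{40}$}.
\end{align*}
Substituting in \eqref{eq:flat} gives $\norm{\phi}^{2} \leq 4A/\alpha+(6/\alpha)\norm{\phi}^{2}$, which proves the claim for $\alpha\geq12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}(c)]
By Propositions \ref{prop:spiky} and \ref{prop:flat}, $\norm{w}^{2} \leq 2\norm{\phi}^{2}+2\norm{\psi}^{2} \leq 52A/\alpha$. So \eqref{eq:demand} gives $D(F) \leq 500A/\alpha$, while $C(F) \geq \vartheta^{2}A$.
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
For part 1, take $\rho = 1/2$ and $\vartheta = 10^{-4}$. Let $K = 3K_{0}+1$, and choose $\beta_{0}$ so that $3\beta_{0} \leq \gamma_{0}$ and $3K_{0}\beta_{0} \leq 1/2$. Given $\beta\leq\beta_{0}$, apply Theorem \ref{thm:reduction} with a rational $\gamma\in[2\beta,3\beta]$ and $r = \lfloor N^{1+K_{0}\gamma}\rfloor$. If the formula is satisfiable, then
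\[
\Phi^{*} \leq 0.422 < \tfrac{49}{50}\cdot\tfrac{7}{16} \leq \tfrac{49}{50}\,\lambda_{r+1}.
\]
So \eqref{eq:GS} holds, and the supposed algorithm returns a cut of sparsity at most $r^{\beta} \leq N^{1.5\beta}$. If the formula is not satisfiable, every cut has sparsity $\Omega(N^{2\beta})$. We can therefore decide satisfiability by running the algorithm for its allotted time and checking its output. Since $r^{1-K\beta} \leq N^{(1+3K_{0}\beta)(1-K\beta)} \leq N^{1-\beta}$, the total time is
\[
2^{N^{0.95}}+2^{N^{1-\beta}}\cdot2^{O(N^{0.61})} = 2^{o(N)},
\]
contrary to ETH.

For part 2, take $\rho = 1-1/L$ and $r = N^{L}$, and fix a rational $\gamma\in(0,\gamma_{0}]$. Then $\lambda_{r+1} \geq (1-1/e)/2 > 0.3$ and $\Psi(\rho) \leq 1/\sqrt{L}$. Choose $L$ large and $\vartheta$ small, so that the bound in (b) is at most $0.3(1-\delta)$. Then \eqref{eq:GS} holds for satisfiable formulas. With $\beta = \gamma/(2L)$ we have $r^{\beta} = N^{\gamma/2}$, and the same argument applies.

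The reduction is deterministic, so both arguments also apply to randomized algorithms.
\end{proof}

\section{Trading time for approximation} \label{sec:alg}
We now prove Theorem \ref{thm:alg}. We may assume $\Phi^{*}>0$, since a cut of cost zero can be found from the components of $C$. As usual, we describe the algorithm with exact real arithmetic.

Orient the demand edges. For $F:V\to\R$ and $e=(u,v)$, let $\partial F(e) = F(u)-F(v)$. Give the space of all $\partial F$ the inner product $\sum_{e}d_{e}y(e)y'(e)$, and consider the quadratic form
\[
Q(y) = \min\{F^{\top}L_{C}F : \partial F = y\}.
\]
Its $(r+1)$-th smallest eigenvalue is at least $\lambda_{r+1}$. Indeed, minimizers $F$ for its first $r+1$ eigenvectors span a space of dimension $r+1$, which meets $Z^{\perp}$ nontrivially whenever $\dim Z\leq r$. Let $y_{1},\dotsc,y_{r}$ be orthonormal eigenvectors for the $r$ smallest eigenvalues, padded with zeros if the space has smaller dimension. Put $a_{e} = (y_{1}(e),\dotsc,y_{r}(e))\in\R^{r}$. Then
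\begin{equation} \label{eq:frame}
\sum_{e}d_{e}\abs{a_{e}}^{2} \leq r, \qquad \sum_{e}d_{e}\inner{a_{e}}{u}^{2} \leq 1 \quad \text{for every unit vector $u$}.
\end{equation}
Let $\kappa = (\delta/60)\sqrt{t/r}$. Let $d_{\min}$ and $d_{\mathrm{sum}}$ be the smallest positive demand and the total demand.

\begin{algorithm}[ht]
\caption{Algorithm for \sparsestcut} \label{alg:tilt}
\begin{algorithmic}[1]
\REQUIRE $C,D,r,t,\delta$ and the vectors $a_{e}$
\ENSURE A cut $(S,\bar{S})$
\FORALL{powers of two $W$ between $2\sqrt{r/(\delta d_{\mathrm{sum}})}$ and $4\sqrt{r/(\delta d_{\min})}$}
\FOR{$\lceil n\exp(t)/\kappa^{2}\rceil$ rounds}
\STATE Draw a standard Gaussian vector $g\in\R^{r}$
\STATE $b_{e} = \exp\bigl(\frac{\abs{a_{e}}^{2}}{2W^{2}}-\frac12\bigr)\sin\frac{\inner{a_{e}}{g}}{W}$ if $\abs{a_{e}}\leq W$, and $b_{e}=0$ otherwise
\STATE Minimize $C(F)$ subject to $\sum_{e}d_{e}b_{e}\,\partial F(e) = 1$, if feasible \qquad {\tt \% linear program}
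\STATE Record all level sets of the minimizer \qquad {\tt \% threshold rounding}
\ENDFOR
\ENDFOR
\STATE Output the sparsest recorded cut
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The running time is clear. Let $F^{*}$ be the indicator of an optimal cut, and put $x = \partial F^{*}$, $D^{*} = D(F^{*})$ and $p = \sum_{e}d_{e}x(e)a_{e}$. Since
\[
\Phi^{*}D^{*} \geq Q(x) \geq \lambda_{r+1}\bigl(D^{*}-\abs{p}^{2}\bigr),
\]
condition \eqref{eq:GS} gives $\abs{p}^{2} \geq \delta D^{*}$. Let $u = p/\abs{p}$. Consider a value of $W$ with $2 \leq W\sqrt{\delta D^{*}/r} \leq 4$. By \eqref{eq:frame}, the edges with $\abs{a_{e}}>W$ have total demand at most $\delta D^{*}/4$. By Cauchy-Schwarz, they contribute at most $\sqrt{\delta D^{*}}/2$ to $\inner{p}{u}$. So
\[
\sum_{e:\,\abs{a_{e}}\leq W}d_{e}x(e)\inner{a_{e}}{u} \geq \sqrt{\delta D^{*}}/2.
\]

Let $X = \sum_{e}d_{e}b_{e}x(e)$. As $\abs{b_{e}}\leq1$, we have $X\leq D^{*}$. Suppose for a moment that $g$ is drawn with mean $\sqrt{t}\,u$. Then $\E b_{e} = \exp(-1/2)\sin(\sqrt{t}\inner{a_{e}}{u}/W)$ whenever $\abs{a_{e}}\leq W$. Using $\abs{\sin z-z} \leq z^{2}/2$, then \eqref{eq:frame}, and then $t\leq r$,
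\[
\E X \geq \exp(-1/2)\Bigl(\frac{\sqrt{t\delta D^{*}}}{2W}-\frac{t}{2W^{2}}\Bigr) \geq \exp(-1/2)\,\frac{\sqrt{t\delta D^{*}}}{4W} \geq 2\kappa D^{*}.
\]
So $X\geq\kappa D^{*}$ has probability at least $\kappa$ under the shifted Gaussian. The likelihood ratio with respect to the standard Gaussian has second moment $\exp(t)$. By Cauchy-Schwarz, the event has probability at least $\kappa^{2}\exp(-t)$ under the standard Gaussian. It therefore occurs in some round, except with probability $\exp(-n)$.

In that round $F^{*}/X$ is feasible, so the minimizer $F$ has $C(F) \leq \Phi^{*}D^{*}/X \leq \Phi^{*}/\kappa$. Also $D(F)\geq1$, because $\abs{b_{e}}\leq1$. Some level set of $F$ thus has sparsity at most $\Phi^{*}/\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
If $r \leq \log^{2}n$, apply Theorem \ref{thm:alg} with $t = \sqrt{r} \leq \log n$. Otherwise, the $O(\sqrt{\log n})$ approximation of \cite{CNR25} has ratio $O(r^{1/4})$. The lower bound is part 2 of Theorem \ref{thm:main}.
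\end{proof}

\section{Conclusion}
Under ETH, the exponential running time of Guruswami and Sinop and the polynomial ratio of Deshpande and Venkat are two ends of one trade-off, and Theorems \ref{thm:main} and \ref{thm:alg} determine it up to a constant in the exponent. Two questions remain. What is the best exponent of $r$ achievable in polynomial time? And does a polynomial lower bound hold for \uniformSparsestcut? Our demands join $\theta$ to $-\theta$, so cuts that depend only on the choice of blocks separate no demand. With uniform demands such cuts would be sparse, and a different construction seems to be needed.

\end{document}
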